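\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}[1]{{\rm tr}\left[#1\right]}
\newcommand{\1}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\title{\Large\textbf{Tight bounds on relative entropy\\ by free energy and resource differences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reeb and Wolf found the smallest relative entropy compatible with a given entropy difference in dimension $d$. We solve the corresponding problem when entropy is replaced by the relative entropy distance to a convex set of states. For a single reference state, our bound is attained for every reference state and every pair of free energies. It contains and strengthens the Reeb--Wolf inequality. For general convex sets, we find the optimal bound in terms of the largest value of the distance, with no dependence on the dimension. This covers the relative entropy of entanglement and the conditional entropy with arbitrarily large quantum side information. For the latter, the bound is optimal up to a constant factor in the effective dimension, and we show that the literal analogue of the Reeb--Wolf inequality is false. We also prove the conjecture of Reeb and Wolf on the asymmetry of their bound.
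\end{abstract}

\tableofcontents

\section{Introduction}

Two states whose entropies differ can be told apart, and the relative entropy measures how well. Reeb and Wolf \cite{RW} made this exact: states $\sigma,\rho$ of dimension $d$ with $\Delta=S(\sigma)-S(\rho)$ satisfy
\begin{align}\label{RW}
D(\sigma\|\rho)~\geq~M(\Delta,d)~,
\end{align}
and the function $M$, recalled in (\ref{defM}), cannot be increased at any point. They used (\ref{RW}) to bound dissipation, channel capacities and error exponents from below.

In many problems the entropy is not the relevant quantity. For a system with a non-trivial Hamiltonian it is the free energy, and for a system correlated with a memory it is the conditional entropy. Up to signs and constants, all of these have the form
\begin{align}\label{defF}
F(\rho)~:=~\min_{\omega\in\cC}D(\rho\|\omega)
\end{align}
for a convex set $\cC$ of states. So do the standard measures of entanglement, coherence and other resources. Inequality (\ref{RW}) is the case $\cC=\{\1/d\}$.

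In this work we bound $D(\sigma\|\rho)$ from below by $F(\rho)-F(\sigma)$ for every $\cC$. Theorem \ref{single} is tight for each one-point set, and implies (\ref{RW}). Theorem \ref{convex} is tight among all sets with a given value of $\max F$. The proof in \cite{RW} begins by rotating $\sigma$ until it commutes with $\rho$. This is not possible here, because $F$ is not unitarily invariant. We obtain a classical problem in another way, by combining Stahl's theorem \cite{Stahl} with Frenkel's integral formula \cite{Frenkel}.

The closest earlier results beyond \cite{RW} measure the distance between $\sigma$ and $\rho$ differently. Winter \cite{Winter} bounded differences of $F$ by the trace distance, and a fixed reference state was treated in \cite{BLT}. For the conditional entropy, the sharp trace distance bound was recently proved by Berta, Costa Rico, Kossmann, Lami and Zeiss \cite{Berta}. Combined with Pinsker's inequality, such bounds miss the quadratic behaviour at small differences by logarithmic factors. The fidelity bound of Tan and Tan \cite{TanTan} does give a quadratic estimate for the conditional entropy, but in large dimension its coefficient is half the optimal one (Section \ref{sideinfo}).

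\subsection{Notation}

All spaces are finite-dimensional, logarithms are natural, and $0\log0:=0$. We write $S(\rho):=-\tr{\rho\log\rho}$ and $D(\sigma\|\rho):=\tr{\sigma(\log\sigma-\log\rho)}$. The same quantities for distributions $(s,1-s)$ and $(r,1-r)$ are denoted by $H(s)$ and $D_2(s\|r)$. For real $K>1$ let
\begin{align}
f_K(s)~:=~H(s)+s\log(K-1)~=~\log K-D_2(s\|1-1/K)~.
\end{align}
On $I_K:=[0,1-1/K]$ this function increases strictly from $0$ to $\log K$. The function of \cite{RW}, with the dimension allowed to be real, is
\begin{align}\label{defM}
M(\Delta,K)~:=~\min_{s,r\in I_K}\big\{D_2(s\|r)\,\big|\,f_K(s)-f_K(r)=\Delta\big\}~,\qquad|\Delta|\leq\log K~.
\end{align}
Moving $s$ towards $r$ shows that $M$ is non-decreasing in $|\Delta|$ on either side of $0$.

The set $\cC$ in (\ref{defF}) is always compact and convex, and contains a full-rank state. Then $F$ is continuous \cite{Winter}. We put $\Delta:=F(\rho)-F(\sigma)$, which for $\cC=\{\1/d\}$ is $S(\sigma)-S(\rho)$.

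\section{Main results}

Section \ref{secsingle} treats a single reference state, and Section \ref{secconvex} general convex sets. The theorems are proved in Section \ref{proofs}.

\subsection{Relative entropy vs.\ free energy difference}\label{secsingle}

If $\omega$ is a thermal state, then $D(\rho\|\omega)$ is the free energy of $\rho$ above equilibrium, in units of the temperature.

\begin{theorem}[Tight bound for every reference state]\label{single}
Let $\omega$ be a state of dimension $d\geq2$ with smallest eigenvalue $1/K>0$. For states $\sigma,\rho$, define $s,r\in I_K$ by
\begin{align}\label{defsr}
D(\sigma\|\omega)=\log K-f_K(s)~,\qquad D(\rho\|\omega)=\log K-f_K(r)~,
\end{align}
and let $\Delta=D(\rho\|\omega)-D(\sigma\|\omega)$. Then
\begin{align}\label{singleineq}
D(\sigma\|\rho)~\geq~D_2(s\|r)~\geq~M(\Delta,K)~.
\end{align}
Conversely, let $\phi$ be a unit eigenvector of $\omega$ with eigenvalue $1/K$, and put
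\begin{align}\label{optimal}
\omega_s~:=~(1-s)\proj{\phi}+s\,\frac{K\omega-\proj{\phi}}{K-1}~.
\end{align}
For all $s,r\in I_K$, the pair $\sigma=\omega_s$, $\rho=\omega_r$ satisfies (\ref{defsr}) and $D(\sigma\|\rho)=D_2(s\|r)$.
\end{theorem}

\begin{theorem}[Asymmetry of the bound]\label{conj}
For $K\geq2$ and $0\leq\Delta\leq\log K$,
\begin{align}
M(\Delta,K)~\geq~M(-\Delta,K)~.
\end{align}
\end{theorem}

For integer $K$ this is Conjecture 12 of \cite{RW}. It identifies $M(-|\Delta|,K)$ as the best bound that does not use the sign of $\Delta$.

\begin{remark}[The case $\omega=\1/d$]
Here (\ref{singleineq}) reads
\begin{align}\label{twoentropies}
D(\sigma\|\rho)~\geq~D_2\big(f_d^{-1}(S(\sigma))\,\big\|\,f_d^{-1}(S(\rho))\big)~\geq~M(\Delta,d)~.
\end{align}
For $\Delta\neq0$ the minimizer in (\ref{defM}) is unique \cite{RW}. So (\ref{twoentropies}) is strictly better than (\ref{RW}) for all but one pair of entropies with difference $\Delta$. This special case is dual to the known extremality of the states (\ref{optimal}) for R\'enyi entropies at fixed Shannon entropy; see \cite{SI} and the references there.
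\end{remark}

\subsection{Relative entropy vs.\ resource difference}\label{secconvex}

For $K>1$, $0\leq u\leq v\leq1$ and $0\leq t\leq1$, define
\begin{align}
g(u,v,t)~&:=~(v-u)\log(K-1+t)+u\log t+(1-v)\log(1-t)+H(v)~,\label{defg}\\
G_+(\eps,K)~&:=~\max\big\{g(u,v,t)\,\big|\,D_2(v\|u)\leq\eps\big\}~,\\
G_-(\eps,K)~&:=~\max\big\{g(u,v,t)\,\big|\,D_2(u\|v)\leq\eps\big\}~.
\end{align}
The maxima exist, since $g$ is upper semicontinuous and the feasible sets are compact.

\begin{theorem}[Tight bound for convex sets]\label{convex}
Let $K>1$ and suppose that $F\leq\log K$ on all states. If $D(\sigma\|\rho)\leq\eps<\infty$, then
\begin{align}\label{convexineq}
-G_-(\eps,K)~\leq~F(\rho)-F(\sigma)~\leq~G_+(\eps,K)~.
\end{align}
Conversely, for every $K$ and $\eps$, each of the two bounds is attained by commuting three-dimensional states and a set
\begin{align}\label{halfspace}
\cC~=~\big\{\omega\,\big|\,\tr{\omega\,\diag(K,x,0)}\leq1\big\}~,\qquad x\in[0,1]~,
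\end{align}
for which $F\leq\log K$.
\end{theorem}

Solving (\ref{convexineq}) for $\eps$ thus gives the best lower bound on $D(\sigma\|\rho)$ in terms of $\Delta$ and $K$. The following consequences are easier to use.

\begin{theorem}[Simple forms of the bound]\label{simple}
If $F\leq\log K$ on all states, with $K>1$, then
\begin{align}
D(\sigma\|\rho)~&\geq~M\big(-|\Delta|,\,eK+1\big)~,\label{effdim}\\
D(\sigma\|\rho)~&\geq~\frac{2\Delta^2}{(\log K+2.1)^2}~.\label{quadratic}
\end{align}
\end{theorem}

\begin{remark}[Quality of the simple forms]\label{quality}
By Theorem \ref{single}, for $K\geq2$ a one-point set already attains $M(-|\Delta|,K)$. Passing to arbitrary convex sets therefore costs at most a constant factor in the effective dimension $K$. The states (\ref{optimal}) with $s,r=\frac12\pm\delta$ have $D(\sigma\|\rho)/\Delta^2\to2/\log^2(K-1)$ as $\delta\to0$. Letting $K\to\infty$ shows that the numerator $2$ in (\ref{quadratic}) cannot be increased.
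\end{remark}

\begin{remark}[Use of the hypothesis on $K$]\label{weaker}
Apart from excluding $|\Delta|>\log K$, the proofs use $F\leq\log K$ only through the second inequality in (\ref{support}) below. By operator monotonicity of the logarithm, that inequality also holds whenever the state $\eta$ and its closest point $\omega\in\cC$ satisfy $\eta\leq K\omega$.
\end{remark}

\section{Applications}

\subsection{Quantum side information and entanglement}\label{sideinfo}

The set $\cC=\{\1_A/d_A\otimes\omega_B\}$ gives $F=\log d_A-S(A|B)$, where $S(A|B):=S(AB)-S(B)\geq-\log d_A$.

\begin{corollary}[Conditional entropy]\label{cond}
Let $d_A\geq2$ and $\Delta=S(A|B)_\sigma-S(A|B)_\rho$. Whatever the dimension of $B$, the bounds (\ref{convexineq}), (\ref{effdim}) and (\ref{quadratic}) hold with $K=d_A^2$. In particular,
\begin{align}\label{condineq}
D(\sigma_{AB}\|\rho_{AB})~\geq~\frac{\Delta^2}{2(\log d_A+1.05)^2}~.
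\end{align}
If both states are separable, for example classical on $A$, the bounds hold with $K=d_A$.
\end{corollary}

The last claim follows from Remark \ref{weaker}. Separable states obey $\eta_{AB}\leq\1_A\otimes\eta_B$, and they stay separable when mixed with the maximally mixed state.

For comparison, \cite{TanTan} proves $|\Delta|\leq2\Theta\,{\rm arccosh}\,d_A$, where $\cos\Theta=\|\sqrt\sigma\sqrt\rho\|_1$. With $D(\sigma\|\rho)\geq-2\log\cos\Theta$, this gives a lower bound whose leading term is $\Delta^2/(4\,{\rm arccosh}^2d_A)$. The coefficient in (\ref{condineq}) is larger for all $d_A\geq2$, and twice as large in the limit $d_A\to\infty$.

Little room is left. Take $d_B=d_A$, $\omega=\1/d_A^2$ and a maximally entangled $\phi$ in (\ref{optimal}). These states all have the same marginal on $B$. So the best bound in terms of $|\Delta|$ and $d_A$ lies between
\begin{align}
M(-|\Delta|,\,ed_A^2+1)\qquad\text{and}\qquad M(-|\Delta|,\,d_A^2)~,
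\end{align}
and by Remark \ref{quality} the coefficient in (\ref{condineq}) is asymptotically optimal.

For the trace distance, the sharp conditional bound is the unconditional one with $d$ replaced by $d_A^2$ \cite{Berta}. The same rule fails for the relative entropy.

\begin{proposition}[Side information changes the bound]\label{fails}
Let $0<T<1$. For all sufficiently large $d_A$ there are states with $\Delta=S(A|B)_\sigma-S(A|B)_\rho=T\log d_A^2$ and $D(\sigma\|\rho)<M(\Delta,d_A^2)$.
\end{proposition}

The proof is in Section \ref{prooffails}. We have not determined the exact optimal function for this particular set $\cC$.

If instead $\cC$ is the set of separable states, then $F$ is the relative entropy of entanglement \cite{VP}. Theorems \ref{convex} and \ref{simple} apply with $K=\min\{d_A,d_B\}$.

\subsection{Approach to reversibility}

The entropy produced in a stepwise equilibration $\rho_0\mapsto\dots\mapsto\rho_k$ is $\sum_jD(\rho_{j-1}\|\rho_j)$; see \cite[Section 3.1.1]{RW}. By (\ref{quadratic}) and the Cauchy--Schwarz inequality,
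\begin{align}\label{dissipation}
\sum_{j=1}^kD(\rho_{j-1}\|\rho_j)~\geq~\frac{2\,\big(F(\rho_k)-F(\rho_0)\big)^2}{k\,(\log K+2.1)^2}~.
\end{align}
Consider a process on a system $A$ and a memory $B$ that restores the marginal of $B$ at the end and changes the total entropy by $\Delta S$. The lower bound $(\Delta S)^2/(3k\log^2(d_Ad_B))$ of \cite{RW} vanishes for large memories. Inequality (\ref{dissipation}) gives $(\Delta S)^2/(2k(\log d_A+1.05)^2)$. Hence enlarging the memory cannot bring a process with a fixed number of steps arbitrarily close to reversibility.

\subsection{Channel capacity and hypothesis testing}

\begin{corollary}\label{capacity}
Let $\rho_1,\rho_2$ be $d$-dimensional states with $S(\rho_i)=f_d(s_i)$, $s_i\in I_d$, and let $0<\alpha<1$. Put $\bar\rho=\alpha\rho_1+(1-\alpha)\rho_2$ and $\bar s=\alpha s_1+(1-\alpha)s_2$. Then
\begin{align}
S(\bar\rho)-\alpha S(\rho_1)-(1-\alpha)S(\rho_2)~&\geq~H(\bar s)-\alpha H(s_1)-(1-\alpha)H(s_2)~,\label{holevo}\\
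\tr{\rho_1^\alpha\rho_2^{1-\alpha}}~&\leq~s_1^\alpha s_2^{1-\alpha}+(1-s_1)^\alpha(1-s_2)^{1-\alpha}~.\label{chernoff}
\end{align}
Both are equalities for the states (\ref{optimal}) with $\omega=\1/d$.
\end{corollary}

\begin{proof}
The left side of (\ref{holevo}) equals $\min_\xi[\alpha D(\rho_1\|\xi)+(1-\alpha)D(\rho_2\|\xi)]$. Apply (\ref{twoentropies}) to both terms and use the same identity for binary distributions. In (\ref{chernoff}), von Neumann's trace inequality allows us to assume that the states commute. Then $-\log\tr{\rho_1^\alpha\rho_2^{1-\alpha}}=\min_\xi[\alpha D(\xi\|\rho_1)+(1-\alpha)D(\xi\|\rho_2)]$, and we argue in the same way.
\end{proof}

A channel with two such outputs therefore has at least the classical capacity of the binary channel with output distributions $(s_i,1-s_i)$. This is the tight form of \cite[Proposition 13]{RW}. Minimizing (\ref{chernoff}) over $\alpha$ gives the tight entropic lower bound on the quantum Chernoff information, for which \cite{RW} has an estimate in the classical case only.

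\section{Proofs}\label{proofs}

We use the following known results. Here $\xi,\nu$ are states, $\nu$ has full rank, $L$ is Hermitian, and $P,Q$ are positive definite. We write $\{P>Q\}$ for the projection onto the strictly positive part of $P-Q$.
\begin{itemize}
\item \emph{Gibbs' variational principle:}
\begin{align}\label{gibbs}
\log\tr{e^{\log\nu+L}}~=~\max_\xi\big(\tr{\xi L}-D(\xi\|\nu)\big)~.
\end{align}
\item \emph{Stahl's theorem} \cite{Stahl}, formerly the BMV conjecture. There is a unique probability measure $\mu_{\nu,L}$ on the convex hull of the spectrum of $L$ such that
\begin{align}\label{bmv}
\tr{e^{\log\nu+\beta L}}~=~\int e^{\beta w}\,d\mu_{\nu,L}(w)\qquad\text{for all real }\beta~.
\end{align}
Differentiation at $\beta=0$ shows that its mean is $\tr{\nu L}$.
\item \emph{Lieb's triple matrix inequality} \cite{Lieb}. Let $\cT_Q(P):=\int_0^\infty(Q+z)^{-1}P(Q+z)^{-1}dz$ be the derivative of the logarithm at $Q$. Then
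\begin{align}\label{lieb}
\tr{e^{\log\nu+\log P-\log Q}}~\leq~\tr{\nu\,\cT_Q(P)}~.
\end{align}
\item \emph{Frenkel's formula} \cite{Frenkel}, in the form of \cite{HT}, and its operator version \cite{CL,LHC}:
\begin{align}
D(\xi\|\nu)~&=~\int_1^\infty\Big(\frac1\gamma\tr{(\xi-\gamma\nu)_+}+\frac1{\gamma^2}\tr{(\nu-\gamma\xi)_+}\Big)d\gamma~,\label{frenkel}\\
\log P-\log Q~&=~\int_1^\infty\big(\{P>\gamma Q\}-\{Q>\gamma P\}\big)\frac{d\gamma}{\gamma}~.\label{layer}
\end{align}
\end{itemize}

\subsection{Proof of Theorem \ref{single}}

\begin{proof}
The second inequality in (\ref{singleineq}) is the definition of $M$. The states $\omega_s$, which include $\omega=\omega_{1-1/K}$, are mixtures of two fixed orthogonal states. This gives the converse statement.

For the first inequality, mix $\sigma$ and $\rho$ with the same small amount of a full-rank state other than $\omega$. This does not increase $D(\sigma\|\rho)$, and $D_2$ is lower semicontinuous. So we may assume that $\sigma,\rho$ have full rank and differ from $\omega$. With $q:=1/K$ we then have $0<s,r<1-q$. We may also assume $s\neq r$. Put
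\[
L:=\log\rho-\log\omega~,\qquad\ell_+:=\log\frac{1-r}{q}~,\qquad\ell_-:=\log\frac{r}{1-q}~.
\]

We first show $L\leq\ell_+$. Let $m\geq1$ be minimal with $\rho\leq m\omega$, and let $\chi$ be a unit vector in the kernel of $m\omega-\rho$. The operator $R:=q\proj{\chi}/\langle\chi|\omega|\chi\rangle$ satisfies $0\leq R\leq\1$, $\tr{\omega R}=q$ and $\tr{\rho R}=mq$. Data processing gives
\[
D_2(mq\|q)~\leq~D(\rho\|\omega)~=~D_2(1-r\|q)~,
\]
so $mq\leq1-r$. By operator monotonicity, $L\leq\log m\leq\ell_+$.

Let the random variable $\ell\leq\ell_+$ have law $\mu_{\rho,L}$. Let $\ell^*$ equal $\ell_+$ with probability $1-r$ and $\ell_-$ with probability $r$. Then
\begin{align}\label{moments}
\E\,\ell=D(\rho\|\omega)=\E\,\ell^*~,\qquad\E\,e^{-\ell}=\tr\omega=1=\E\,e^{-\ell^*}~.
\end{align}
Define $\beta\neq0$ by $\frac{1-s}{s}=\frac{1-r}{r}e^{\beta(\ell_+-\ell_-)}$. Since $s<1-q$, we have $\beta>-1$.

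We compare $\ell$ and $\ell^*$ by the usual interpolation argument for moment problems \cite{KS}. A non-zero combination of $1,y,e^{-y}$ has at most two zeros, counted with multiplicity. Hence we can choose coefficients such that
\[
h(y)~:=~e^{\beta y}-a_0-a_1y-a_2e^{-y}
\]
satisfies $h(\ell_-)=h'(\ell_-)=h(\ell_+)=0$. By Rolle's theorem, $h'$ has a second zero in $(\ell_-,\ell_+)$. As $e^yh''(y)=\beta^2e^{(1+\beta)y}-a_2$ is strictly increasing, the signs of $h'$ are $+,-,+$. Thus $h\leq0$ on $(-\infty,\ell_+]$, so $\E h(\ell)\leq0=\E h(\ell^*)$. By (\ref{moments}) this means $\E e^{\beta\ell}\leq\E e^{\beta\ell^*}$.

Now (\ref{gibbs}), (\ref{bmv}) and the choice of $\beta$ give
\[
\beta\tr{\sigma L}-D(\sigma\|\rho)~\leq~\log\E e^{\beta\ell^*}~=~\beta\big((1-s)\ell_++s\ell_-\big)-D_2(s\|r)~.
\]
Here $\tr{\sigma L}=D(\sigma\|\omega)-D(\sigma\|\rho)$ and $(1-s)\ell_++s\ell_-=D(\sigma\|\omega)-D_2(s\|r)$. We obtain $(1+\beta)D(\sigma\|\rho)\geq(1+\beta)D_2(s\|r)$, as required.
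\end{proof}

\subsection{Proof of Theorem \ref{conj}}

\begin{proof}
Let $\Delta>0$ and let $s>r$ attain $M(\Delta,K)$. We may assume that this value is finite, so $r>0$.

Suppose that $s+r\leq1$. The pair $(r,s)$ is feasible for $M(-\Delta,K)$, and
\[
D_2(s\|r)-D_2(r\|s)~=~\int_r^s\frac{s+r-2y}{y(1-y)}\,dy~\geq~0~.
\]
To see the sign, pair the points $y=\frac{s+r}2\mp z$. The numerators are $\pm2z$, and the first denominator is at most the second.

Suppose that $s+r>1$. Then $H(r)>H(s)$, and $1-s<1-r<s$, so $1-s,1-r\in I_K$. Moreover,
\[
f_K(1-r)-f_K(1-s)~=~\Delta+2\big(H(r)-H(s)\big)~>~\Delta~.
\]
By monotonicity, $M(-\Delta,K)\leq D_2(1-s\|1-r)=D_2(s\|r)$.
\end{proof}

\subsection{Proof of Theorem \ref{convex}}

For numbers $y,c\geq0$ we abbreviate $y_c:=(y+c)/(1+c)$. The quantum part of the argument is contained in the next lemma, which is proved in Section \ref{aux}.

\begin{lemma}[Classical model]\label{model}
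Suppose $F\leq\log K$, let $\sigma,\rho$ have full rank, and let $c>0$.
\begin{itemize}
\item[$(+)$] There is a random variable $X\in(0,K]$ such that, for all $\lambda>0$,
\[
F(\rho)\leq\E\log X~,\qquad-F(\sigma)\leq\lambda D(\sigma\|\rho)+\lambda\log\E X_c^{-1/\lambda}~.
\]
\item[$(-)$] There is a random variable $X\in(0,K]$ such that, for all $\lambda\geq1$,
\[
F(\rho)\geq\E\log X_c~,\qquad F(\sigma)\leq\lambda D(\sigma\|\rho)+\lambda\log\E X^{1/\lambda}~.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{convex}]
The case $\eps=0$ is trivial, so let $\eps>0$. Mixing both states with a little of the maximally mixed state, we may assume that they have full rank.

We prove $\pm\Delta\leq G_\pm$ by reading off $c$ and $\lambda$ from a maximizer $(u,v,t)$ of $G_\pm$. Write $(s,r):=(v,u)$ in case $(+)$ and $(s,r):=(u,v)$ in case $(-)$, so that the constraint is $D_2(s\|r)\leq\eps$. Put
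\[
q:=\frac{1-t}{K}~,\qquad x:=\frac{t}{1-q}\in[0,1]~,\qquad\text{so that}\quad qK+(1-q)x=1~.
\]
Rearranging (\ref{defg}) gives
\begin{align}
g~&=~(1-u)\log K+u\log x-D_2(v\|1-q)\label{gtwo}\\
&=~(v-u)\log\frac{K-1+t}{t}-D_2(v\|t)\qquad(t>0)~.\label{gthree}
\end{align}
Taking $t=v=\frac12$ and $u$ slightly smaller shows that $G_\pm>0$. Hence $u<v$ at the maximizer.

\medskip\noindent\emph{Step 1: stationarity.} Assume $0<u<v<1$; the boundary is treated in Step 3. Then $0<t<1$ by (\ref{defg}). The equation $\partial_tg=0$ reads $(v-t)(1-q)=(v-u)(1-q-t)$, or equivalently
\[
t(v-t)~=~(t-u)(1-q-t)~.
\]
Since $1-q-t>0$, it follows that $u<t<v$. Choose $c:=t/u-1>0$. Then
\begin{align}\label{stationary}
(1-q)x_c~=~u+\frac{(t-u)(1-q)}{t}~=~v~,\qquad qK_c~=~1-v~,\qquad\frac{x}{x+c}~=~\frac uv~.
\end{align}
Define
\[
\big(a(y),b(y)\big)~:=~\begin{cases}(-\log y_c,\ \log y)&\text{in case }(+)~,\\ (\log y,\ -\log y_c)&\text{in case }(-)~.\end{cases}
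\]
By (\ref{gtwo}) and (\ref{stationary}), at the maximizer we have
\begin{align}\label{Gvalue}
G_\pm~=~(1-s)a(K)+s\,a(x)+(1-r)b(K)+r\,b(x)~,
\end{align}
as well as $\partial_sg=a(x)-a(K)$ and $\partial_rg=b(x)-b(K)$. These derivatives are non-zero, so $D_2(s\|r)=\eps$. The gradient of $D_2$ is non-zero too, because $s\neq r$. There is thus a Lagrange multiplier $\lambda$ with
\begin{align}\label{lagrange}
a(x)-a(K)=\lambda\log\frac{s(1-r)}{r(1-s)}~,\qquad b(x)-b(K)=\lambda\Big(\frac{1-s}{1-r}-\frac sr\Big)~.
\end{align}
Comparing signs gives $\lambda>0$. By the first equation, there is $Z>0$ such that
\begin{align}\label{defZ}
e^{a(x)/\lambda}=Z\,\frac sr~,\qquad e^{a(K)/\lambda}=Z\,\frac{1-s}{1-r}~.
\end{align}

\medskip\noindent\emph{Step 2: the bound for an interior maximizer.} Consider
\[
\psi(y)~:=~b(y)+\frac{\lambda}{Z}\,e^{a(y)/\lambda}~,\qquad y>0~.
\]
By (\ref{lagrange}) and (\ref{defZ}), $\psi(x)=\psi(K)$. The last identity in (\ref{stationary}) gives $\psi'(x)=b'(x)+a'(x)s/r=0$. By Rolle's theorem, $\psi'$ has a second zero in $(x,K)$.

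In case $(+)$, $\psi'(y)$ has the sign of $Z(y+c)\,y_c^{1/\lambda}-y$, which is strictly convex in $y$. In case $(-)$, it has the sign of $y^{1/\lambda}+c\,y^{1/\lambda-1}-Z$, which is strictly convex in $\log y$. For $\lambda\leq1$ the latter function is strictly increasing and cannot have two zeros, so $\lambda>1$ in case $(-)$. In both cases the signs of $\psi'$ are $+,-,+$. Therefore $\psi\leq\psi(K)$ on $(0,K]$.

Apply Lemma \ref{model} with these $c$ and $\lambda$, and then use $\log z\leq\log Z+z/Z-1$:
\[
\pm\Delta~\leq~\lambda\eps+\E\,b(X)+\lambda\log\E\,e^{a(X)/\lambda}~\leq~\lambda\eps+\lambda\log Z+\psi(K)-\lambda~.
\]
By (\ref{defZ}), $\lambda\eps+\lambda\log Z=(1-s)a(K)+s\,a(x)$. Also
\[
\psi(K)-\lambda~=~(1-r)\psi(K)+r\psi(x)-\lambda~=~(1-r)b(K)+r\,b(x)~.
\]
Together with (\ref{Gvalue}), this proves $\pm\Delta\leq G_\pm$.

\medskip\noindent\emph{Step 3: the boundary.} For small $\delta>0$, let $\delta':=\delta\log(1/\delta)$.

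In case $(+)$ the constraint forces $u>0$. Suppose $v=1$. Then $t=1$ is optimal and $g=(1-u)\log K$. Pass to the point $(u-u\delta'/2,\,1-\delta,\,1-\delta)$. This changes $D_2(v\|u)$ by $-\delta'/2+O(\delta)$ and, by (\ref{gthree}), changes $g$ by $\frac12u\delta'\log K+O(\delta)$. That contradicts maximality, so the maximizer is always interior.

In case $(-)$ the constraint forces $v<1$, and it remains to treat $u=0$. If $\eps\geq\log K$, then $G_-\geq g(0,1-1/K,0)=\log K$ and there is nothing to prove. Otherwise $v<1-1/K$, and maximality in (\ref{gtwo}) gives
\[
t=0~,\qquad G_-=f_K(v)~,\qquad\eps=-\log(1-v)~.
\]
Put $\kappa:=(1-v)f_K'(v)>0$. For $0<\theta<1$, pass to the point $(\delta,\,v+\theta(1-v)\delta',\,\delta)$. This changes $D_2(u\|v)$ by $(\theta-1)\delta'+O(\delta)$ and $g$ by $(\theta\kappa-1)\delta'+O(\delta)$. Maximality therefore implies $\kappa\leq1$.

Choose $c>0$ such that $0_c=Kv/(K-1)$. Then $K_c=K(1-v)$ and $\log(K_c/0_c)=f_K'(v)$. Take $X$ from Lemma \ref{model}$(-)$, and let $p:=\E X/K$. The lemma with $\lambda=1$ gives $F(\sigma)\leq\log K+\log\frac{p}{1-v}$. Averaging this with $F(\sigma)\leq\log K$, we find
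\[
F(\sigma)~\leq~\log K+\kappa\log\frac p{1-v}~\leq~\log K+f_K'(v)\,(p-1+v)~.
\]
Since $y\mapsto\log y_c$ is concave on $[0,K]$, the lemma also gives
\[
F(\rho)~\geq~p\log K_c+(1-p)\log0_c~=~\log K-f_K(v)+f_K'(v)\,(p-1+v)~.
\]
Subtraction yields $-\Delta\leq f_K(v)=G_-$.

\medskip\noindent\emph{Step 4: tightness.} Take the set (\ref{halfspace}) with the above $x$. For every state $\xi$, it contains $\omega=\xi/K+(1-1/K)\,\diag(0,0,1)$, and $\xi\leq K\omega$. So it contains full-rank states, and $F\leq\log K$.

Let $\xi_y:=\diag(1-y,y,0)$. For $\omega\in\cC$, data processing and the log-sum inequality give
\[
D(\xi_u\|\omega)-(1-u)\log K-u\log x~\geq~-\log(K\omega_{11}+x\omega_{22})~\geq~0~.
\]
Furthermore $\xi_{1-q}\in\cC$, so $F(\xi_v)\leq D_2(v\|1-q)$. By (\ref{gtwo}), $F(\xi_u)-F(\xi_v)\geq G_\pm$. Hence $\sigma=\xi_s$ and $\rho=\xi_r$ attain the bound.
\end{proof}

\subsection{Auxiliary lemmas}\label{aux}

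The first lemma controls one operator by the Stahl measure of another. If all matrices commute, it holds with equality.

\begin{lemma}[Comparison of complementary logarithms]\label{compare}
For $P,Q>0$, let $V:=\log(P+Q)-\log P$ and $W:=\log(P+Q)-\log Q$. Then, for every full-rank state $\nu$ and $0<\beta\leq1$,
\begin{align}
\tr{e^{\log\nu-\beta V}}~\leq~\int(1-e^{-w})^\beta\,d\mu_{\nu,W}(w)~.
\end{align}
\end{lemma}

\begin{proof}
Both $V$ and $W$ are positive definite. Let $\Pi_z:=\{P>z(P+Q)\}$, which equals $\1$ near $z=0$ and $0$ near $z=1$. Substituting $\gamma=1/z$ and $\gamma=1/(1-z)$ in (\ref{layer}) gives
\begin{align}\label{VW}
V=\int_0^1(\1-\Pi_z)\frac{dz}{z}~,\qquad W=\int_0^1\Pi_z\,\frac{dz}{1-z}~.
\end{align}
We replace the projections by nested events of the same probability $p(z):=\tr{\nu\Pi_z}$. That is, for $y\in(0,1)$ we define the bounded functions
\[
\bar v(y):=\int_{\{z:\,p(z)\leq y\}}\frac{dz}{z}~,\qquad\bar w(y):=\int_{\{z:\,p(z)>y\}}\frac{dz}{1-z}~.
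\]
For all $\theta\in[0,1]$,
\[
\theta\bar v+(1-\theta)\bar w~\geq~\int_0^1\min\Big\{\frac\theta z,\frac{1-\theta}{1-z}\Big\}dz~=~H(\theta)~.
\]
Since $\log(e^{-\bar v}+e^{-\bar w})=\max_\theta[H(\theta)-\theta\bar v-(1-\theta)\bar w]$, we obtain
\begin{align}\label{subnorm}
e^{-\bar v}+e^{-\bar w}~\leq~1~.
\end{align}

Next we show that, for all $\alpha>0$,
\begin{align}\label{expbounds}
\tr{e^{\log\nu-\alpha V}}\leq\int_0^1e^{-\alpha\bar v}dy~,\qquad\tr{e^{\log\nu-\alpha W}}\leq\int_0^1e^{-\alpha\bar w}dy~.
\end{align}
For a state $\xi$, let $\Phi(p):=\max\{\tr{\xi R}\,|\,0\leq R\leq\1,\ \tr{\nu R}=p\}$. This function is concave, with $\Phi(0)=0$ and $\Phi\leq\Phi(1)=1$. Also $\Phi(p)\leq Cp$ for some $C$, because $\nu>0$. So $\Lambda:=\Phi'$ is a bounded probability density on $(0,1)$. For $\gamma>0$,
\[
\tr{(\xi-\gamma\nu)_+}~=~\max_p\big(\Phi(p)-\gamma p\big)~=~\int_0^1(\Lambda-\gamma)_+\,dy~.
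\]
Using this with $1/\gamma$ in place of $\gamma$ also gives $\tr{(\nu-\gamma\xi)_+}=\int_0^1(1-\gamma\Lambda)_+dy$. Inserting both into (\ref{frenkel}) yields the classical representation (compare \cite{LHC})
\[
D(\xi\|\nu)~=~\int_0^1\Lambda\log\Lambda\,dy~.
\]
By the definition of $\Phi$,
\begin{align*}
\tr{\xi(\1-\Pi_z)}~&\geq~1-\Phi(p(z))~=~\int_{p(z)}^1\Lambda(y)\,dy~,\\
\tr{\xi\Pi_z}~&\geq~1-\Phi(1-p(z))~=~\int_0^{p(z)}\Lambda(1-y)\,dy~.
\end{align*}
Thus (\ref{VW}) gives $\tr{\xi V}\geq\int\Lambda(y)\bar v(y)dy$ and $\tr{\xi W}\geq\int\Lambda(1-y)\bar w(y)dy$. By Jensen's inequality,
\[
-\alpha\tr{\xi V}-D(\xi\|\nu)~\leq~\int_0^1\Lambda\log\frac{e^{-\alpha\bar v}}{\Lambda}\,dy~\leq~\log\int_0^1e^{-\alpha\bar v}dy~.
\]
The same holds for $W$ and $\bar w$, using the density $\Lambda(1-y)$. Maximizing over $\xi$ proves (\ref{expbounds}).

Finally, $(1-z)^\beta=1-\sum_{n\geq1}b_nz^n$ on $[0,1]$, where all $b_n\geq0$ because $0<\beta\leq1$. By (\ref{subnorm}) and (\ref{expbounds}),
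\[
\tr{e^{\log\nu-\beta V}}~\leq~\int_0^1(1-e^{-\bar w})^\beta dy~=~1-\sum_nb_n\int_0^1e^{-n\bar w}dy~\leq~1-\sum_nb_n\tr{e^{\log\nu-nW}}~.
\]
By (\ref{bmv}), the last expression is $\int(1-e^{-w})^\beta d\mu_{\nu,W}(w)$.
\end{proof}

The next proof uses tangents to $F$ along the segment from a state to its closest point in $\cC$. That the closest point stays fixed along this segment goes back to \cite{VP}. Comparison states on the segment are also the key to \cite{Berta}.

\begin{proof}[Proof of Lemma \ref{model}]
Let $\eta:=\rho$ in case $(+)$ and $\eta:=\sigma$ in case $(-)$. Let $\omega\in\cC$ attain $F(\eta)$; it has full rank. For $c\geq0$ put
\[
L_c~:=~\log\frac{\eta+c\,\omega}{1+c}-\log\omega~,
\]
so that $F(\eta)=\tr{\eta L_0}$. We claim that
\begin{align}\label{support}
F(\xi)\geq\tr{\xi L_c}\ \text{ for all full-rank states }\xi~,\qquad L_c\leq\log K_c~.
\end{align}
Let $Y:=\cT_\omega(\eta)\geq0$. The map $\cT_\omega$ is self-adjoint and $\cT_\omega(\omega)=\1$. So the derivative of $D(\eta\|\cdot)$ at $\omega$ in the direction $\nu-\omega$ is $1-\tr{\nu Y}$. By minimality, $\tr{\nu Y}\leq1$ for all $\nu\in\cC$.

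Let $\chi$ be a unit eigenvector for the largest eigenvalue of $Y$. Some $\nu\in\cC$ satisfies $D(\proj\chi\,\|\nu)\leq\log K$, and then $\langle\chi|\nu|\chi\rangle\geq1/K$ by Jensen's inequality. Since $\tr{\nu Y}\leq1$, we get $Y\leq K$.

By (\ref{gibbs}) and (\ref{lieb}), every full-rank state $\nu$ satisfies
\[
\tr{\xi L_c}~\leq~D(\xi\|\nu)+\log\frac{\tr{\nu Y}+c}{1+c}~.
\]
Choosing for $\nu$ the closest point to $\xi$ in $\cC$ proves the first part of (\ref{support}). Choosing $\nu=\xi$ proves the second.

Now fix $c>0$, and take $V,W$ from Lemma \ref{compare} with $P=\eta$ and $Q=c\,\omega$. Then
\[
L_c=W+\log\frac c{1+c}~,\qquad L_0=W-V+\log c~.
\]
Let $w$ have law $\mu_{\rho,W}$, and put $X:=c(e^w-1)$. By $W>0$ and (\ref{support}), $X$ takes values in a compact subset of $(0,K]$. By (\ref{bmv}),
\begin{align}\label{modelone}
\tr{e^{\log\rho+\beta L_c}}=\E X_c^\beta\ \text{ for all real }\beta~,\qquad\tr{\rho L_c}=\E\log X_c~.
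\end{align}
For $0<\beta\leq1$, let $N:=\E e^{\beta w}$ and $\nu:=e^{\log\rho+\beta W}/N$. Uniqueness in (\ref{bmv}) gives $d\mu_{\nu,W}=N^{-1}e^{\beta w}d\mu_{\rho,W}$. Lemma \ref{compare} then yields
\begin{align}\label{modeltwo}
\tr{e^{\log\rho+\beta L_0}}~=~c^\beta N\,\tr{e^{\log\nu-\beta V}}~\leq~c^\beta\,\E\big[e^{\beta w}(1-e^{-w})^\beta\big]~=~\E X^\beta~.
\end{align}
Both sides equal $1$ at $\beta=0$. Comparing derivatives there gives $\tr{\rho L_0}\leq\E\log X$.

In case $(+)$, this says $F(\rho)\leq\E\log X$. The second claim follows from $-F(\sigma)\leq-\tr{\sigma L_c}$, (\ref{gibbs}), and (\ref{modelone}) with $\beta=-1/\lambda$.

In case $(-)$, we have $F(\rho)\geq\tr{\rho L_c}=\E\log X_c$. The second claim follows from $F(\sigma)=\tr{\sigma L_0}$, (\ref{gibbs}), and (\ref{modeltwo}) with $\beta=1/\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{simple}}

\begin{proof}
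We may assume $\eps:=D(\sigma\|\rho)<\infty$. By Theorem \ref{convex}, $|\Delta|\leq g(u,v,t)$ at a point where $D_2(u\|v)$ or $D_2(v\|u)$ is at most $\eps$. Insert
\[
u\log t\leq u\log u+t-u~,\qquad(1-v)\log(1-t)\leq(1-v)\log(1-v)+v-t
\]
and $K-1+t\leq K$ into (\ref{defg}). With $T:=v-u$, this gives
\begin{align}\label{TJ}
|\Delta|~\leq~T\log K+J~,\qquad J:=-\int_u^v\log y\,dy~.
\end{align}

Pinsker's inequality says $T\leq\sqrt{\eps/2}$. Relative entropy also dominates the squared Hellinger distance, so $\sqrt v-\sqrt u\leq\sqrt\eps$. From $-\log y\leq2/(e\sqrt y)$ we get $J\leq(4/e)\sqrt\eps$. As $4\sqrt2/e<2.1$, (\ref{quadratic}) follows.

For (\ref{effdim}), let $J':=-\int_u^v\log(1-y)dy$, so that $J-J'=H(v)-H(u)$. By convexity, the mean of $-\log y$ over $[u,v]$ is at most its mean over the concentric interval $[0,u+v]$, which is $1-\log(u+v)$. So $J\leq T$ if $u+v\geq1$. By symmetry, $J'\leq T$ otherwise. In either case $J\leq T+|H(v)-H(u)|$. With $K':=eK+1$, (\ref{TJ}) becomes
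\[
|\Delta|~\leq~T\log(K'-1)+|H(v)-H(u)|~=:~\Delta'~.
\]
The number $\Delta'$ equals $f_{K'}(v)-f_{K'}(u)$ or $f_{K'}(1-u)-f_{K'}(1-v)$. It is therefore a free energy difference, relative to $\omega=\diag(1-1/K',1/K')$, between two binary distributions whose relative entropy in one of the two orders is at most $\eps$. Theorems \ref{single} and \ref{conj} give $\eps\geq M(-\Delta',K')\geq M(-|\Delta|,K')$.
\end{proof}

\subsection{Proof of Proposition \ref{fails}}\label{prooffails}

\begin{proof}
Let $K=d_A^2$. Let $B$ consist of a copy $A'$ of $A$ and one flag bit, and let $\phi$ be maximally entangled on $AA'$. Define
\[
\xi_y~:=~(1-y)\proj\phi\otimes\proj0+y\,\frac{\1}{K}\otimes\proj1~.
\]
The pair $\sigma=\xi_s$, $\rho=\xi_r$ has $\Delta=(s-r)\log K$ and $D(\sigma\|\rho)=D_2(s\|r)$. It thus suffices to show that, for large $K$,
\[
\Gamma(T)~:=~\min\{D_2(s\|r)\,|\,s-r=T\}~<~M(T\log K,K)~.
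\]
At the point with $s-r=T$ and $s+r=1$, we have $(\partial_s+\partial_r)D_2=2\log\frac sr-\frac sr+\frac rs<0$. By convexity, every minimizer for $\Gamma(T)$ has $s+r>1$, and hence $H(s)<H(r)$.

Suppose that $M(T\log K,K)\leq\Gamma(T)$ along a sequence $K\to\infty$. Passing to a subsequence, we may assume that the minimizers $(s_K,r_K)$ in (\ref{defM}) converge. They satisfy
\begin{align}\label{last}
(s_K-r_K)\log(K-1)~=~T\log K+H(r_K)-H(s_K)~,
\end{align}
so $s_K-r_K\to T$. By lower semicontinuity, the limit is a minimizer for $\Gamma(T)$. Therefore $H(r_K)>H(s_K)$ for large $K$, and (\ref{last}) gives $s_K-r_K>T$. But then $D_2(s_K\|r_K)>D_2(r_K+T\|r_K)\geq\Gamma(T)$, a contradiction.
\end{proof}

\end{document}
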